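\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\cK{{\cal K}}
\def\zN{{\mathbb N}}
\def\zZ{{\mathbb Z}}
\def\dist{{\sf dist}}
\def\val{{\sf val}}
\def\lft{{\sf left}}
\def\rgt{{\sf right}}

\begin{document}

\title{Target pebbling in powers of paths and dually chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a demand $D$ of pebbles on the vertices of a graph $G$, let $\pi(G,D)$ be the least $m$ such that every configuration of $m$ pebbles can meet $D$ by pebbling steps.
For the $k^{\rm th}$ power $P_n^{(k)}$ of a path, Alc\'on and Hurlbert determined the $t$-fold pebbling number, bounded $\pi(P_n^{(k)},D)$ from above, and asked for its exact value.
We determine $\pi(P_n^{(k)},D)$ for all $n$, $k$, and $D$.

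More generally, we give an exact formula and a polynomial algorithm for $\pi(G,D)$, for every $D$ and every dually chordal graph $G$.
This class contains all trees, interval graphs, strongly chordal graphs, and graphs with a universal vertex, and all of their powers.
It follows that these graphs satisfy the Strong Target Conjecture.
The main tool is a duality theorem: a configuration on a dually chordal graph fails to meet a demand if and only if it fails on some quotient that is a block graph.

We also prove that computing the pebbling number of a pyramid-free chordal graph is {\sf NP}-hard.
Unless ${\sf P}={\sf NP}$, this refutes a conjecture of Alc\'on and Hurlbert.
\end{abstract}

\section{Introduction}
\label{s:intro}

Graphs in this paper are finite, simple, and connected, and $G$ has vertex set $V$ of size $n$.
A {\it configuration} is a function $C:V\to\zN$, recording the number of pebbles on each vertex.
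A {\it pebbling step} $u\mapsto v$ takes two pebbles from $u$ and puts one on a neighbor $v$.
A {\it distribution} is a nonzero function $D:V\to\zN$.
The vertices with $D(v)>0$ are its {\it targets}, and $s(D)$ is their number.
For a function $F$ on $V$ we write $F(A)=\sum_{v\in A}F(v)$, and we put $|C|=C(V)$ and $|D|=D(V)$.

A configuration is $D$-{\it solvable} if pebbling steps can turn it into one that is at least $D$ everywhere.
The least $m$ for which all configurations of size $m$ are $D$-solvable is $\pi(G,D)$.
When $D$ asks for $t$ pebbles on a single vertex $r$, this number is written $\pi_t(G,r)$.
Finally, $\pi_t(G)=\max_r\pi_t(G,r)$ and $\pi(G)=\pi_1(G)$.

Deciding whether $\pi(G)\le m$ is $\Pi_2^{\sf P}$-complete \cite{MilCla}, so exact results concern special classes.
Chung \cite{Chung} found $\pi_t$ for trees.
Alc\'on, Gutierrez, and Hurlbert treated split graphs \cite{AGHSplit}, semi-2-trees \cite{AGHSemi}, and graphs with a universal vertex \cite{AGHUniv}.
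Our starting point is the work of Alc\'on and Hurlbert \cite{AH} on the path power $P_n^{(k)}$, whose vertices $1,\ldots,n$ are adjacent when they differ by at most $k$.
With $n\ge2$ and $d=\lceil (n-1)/k\rceil$, they proved that
\begin{equation}
\label{e:AH}
\pi_t(P_n^{(k)})=\max\{2t+n-2,\ t2^d+n-2-k(d-1)\}.
\end{equation}
They also stated two conjectures.

\begin{cnj}
\label{j:pyramid}
\cite{AH}
There is a polynomial algorithm for $\pi(G)$ on chordal graphs with no induced pyramid.
\end{cnj}

Here the {\it pyramid} consists of a central triangle together with three {\it ears}, one adjacent to the two ends of each edge of the triangle.

\begin{cnj}
\label{j:strong}
{\bf (Strong Target Conjecture)} \cite{AH}
For all $G$ and $D$ we have $\pi(G,D)\le\pi_{|D|}(G)-s(D)+1$.
\end{cnj}

Conjecture \ref{j:strong} sharpens one of Herscovici, Hester, and Hurlbert \cite{HHH}, and is proved in \cite{AH} for trees and path powers.
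That paper evaluates $\pi(P_n^{(k)},D)$ when $|D|(2^d-2)\le k(d-1)$.
It asks for the value in the remaining range, and for an efficient way of finding solutions.

Few exact results allow arbitrary distributions.
If every vertex is a target then $\pi(G,D)=\max_x\sum_vD(v)2^{\dist(x,v)}$, by the theorem of Sj\"ostrand \cite{Sjost} and of Vuong and Wyckoff \cite{VuoWyc}.
Adauto, Bardenova, Bidav, and Hurlbert \cite{ABBH} recently gave a formula and a polynomial algorithm for all distributions on trees.

We treat all distributions on a much larger class.
A spanning tree $T$ of $G$ is {\it compatible} if every closed neighborhood of $G$ induces a subtree of $T$, and $G$ is {\it dually chordal} if it has a compatible tree \cite{BDCV}.
For example, the path is compatible with $P_n^{(k)}$, and a spanning star is compatible with any graph that has one.
In particular, dually chordal graphs need not be chordal.
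The class is closed under taking powers and contains the strongly chordal graphs, hence the interval graphs \cite{BDCV}.

Section \ref{s:main} states the results and Section \ref{s:tech} collects the tools.
The proofs occupy Sections \ref{s:witness}--\ref{s:hard}, and Section \ref{s:comments} discusses their limits.

\section{Main Theorems}
\label{s:main}

A {\it quotient map} $\phi:G\to H$ is a surjection $V\to V(H)$ that sends adjacent vertices to adjacent or equal vertices.
It carries a function $F$ on $V$ to the function $\phi F$ given by $\phi F(a)=F(\phi^{-1}(a))$.
A {\it block graph} is a graph whose blocks are complete.

\begin{thm}
\label{t:witness}
Let $G$ be dually chordal.
A configuration $C$ is $D$-unsolvable if and only if there is a quotient map $\phi$ from $G$ onto a block graph such that $\phi C$ is $\phi D$-unsolvable.
Moreover, one can decide solvability, and find a solution if there is one, in time polynomial in $n$ and $\log(|C|+|D|)$.
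\end{thm}

A solution is specified here by the number of steps in each direction along each edge.

For $K\subseteq V$, let $N[K]$ consist of $K$ and its neighbors, and call $N(K)=N[K]\setminus K$ the {\it boundary} of $K$.
A {\it scheme} $(x,\cK)$ consists of a vertex $x$ and a possibly empty family $\cK$ of nonempty vertex sets, its {\it members}.
We require that $x\notin N[K]$ for every member $K$, and that any two distinct members satisfy
\[N[K]\subseteq K',\qquad N[K']\subseteq K,\qquad\hbox{or}\qquad N[K]\cap N[K']=\emptyset.\]
Given a scheme and a distribution $D$, we use the following terms.
\begin{itemize}
\item The {\it level} $\ell(v)$ of $v\ne x$ is one more than the number of members containing $v$, and $\ell(x)=0$.
\item The {\it height} $h(K)$ is the greatest number of members in a chain, under inclusion, whose largest member is $K$.
\item A member $K$ is {\it idle} if $N[K]$ contains no target.
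\item A vertex is {\it free} if it is not $x$, not a target, and not in the boundary of a member.
\end{itemize}
The {\it value} of the scheme is
\[\val_D(x,\cK)=\sum_{v\in V}D(v)2^{\ell(v)}+\sum_{K\ {\rm idle}}2^{h(K)}+|\{\hbox{free vertices}\}|.\]
The first term corresponds to a large stack on $x$, whose pebbles are halved at each boundary that they cross.
The second corresponds to stacks that are too small to help, and the third to single pebbles.

\begin{thm}
\label{t:formula}
For every dually chordal graph $G$ and every distribution $D$,
\[\pi(G,D)=\max_{(x,\cK)}\val_D(x,\cK).\]
\end{thm}

\begin{thm}
\label{t:algo}
For dually chordal $G$, the number $\pi(G,D)$ can be computed in time polynomial in $n$ and $\log|D|$.
\end{thm}

On path powers the formula becomes explicit.
Put $\tau(0)=0$ and, for $m\ge1$,
\[\tau(m)=m+\max\big\{0,\ 2^{\lceil m/k\rceil}-2-k(\lceil m/k\rceil-1)\big\}.\]
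Let $b$ be the largest target, and note that $\dist(x,v)=\lceil|x-v|/k\rceil$.
Define
\begin{align*}
\rgt(x)=\tau(n-\max\{x,b\})+\max_{j\ge1}\Big(&\sum_{v>x}D(v)2^{\min\{j,\dist(x,v)\}}\\
&+|\{v: x<v<b,\ D(v)=0,\ \dist(x,v)\ge j\}|\Big),
\end{align*}
and define $\lft(x)$ in the same way after reversing the path.

\begin{cor}
\label{c:paths}
For all $n$, $k$, and $D$,
\[\pi(P_n^{(k)},D)=\max_{1\le x\le n}\big(\lft(x)+D(x)+\rgt(x)\big).\]
\end{cor}

If $D$ asks for $t$ pebbles on vertex $n$, then $x=1$ with $j=1$ and $j=d$ gives the two expressions in (\ref{e:AH}).
The next corollary is Conjecture \ref{j:strong} for dually chordal graphs, with the refinement that the root can be chosen among the targets.

\begin{cor}
\label{c:strong}
If $G$ is dually chordal then every distribution $D$ has a target $r$ such that $\pi(G,D)\le\pi_{|D|}(G,r)-s(D)+1$.
\end{cor}

Finally, Conjecture \ref{j:pyramid} is false unless ${\sf P}={\sf NP}$.

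\begin{thm}
\label{t:hard}
Computing $\pi(G)$ is {\sf NP}-hard for pyramid-free chordal graphs of diameter at most five.
\end{thm}

\section{Technical Lemmas}
\label{s:tech}

\subsection{General Lemmas}

A {\it balance} is a function $c:V\to\zZ$.
On a balance we allow a step $u\mapsto v$ for every $v\in N[u]$, regardless of signs.
It subtracts 2 at $u$ and adds 1 at $v$, so a {\it loop} $u\mapsto u$ discards one pebble.
A balance is {\it solvable} if some multiset of steps makes it nonnegative.
The following is the standard no-cycle argument (see \cite{MilCla,Moews}).

\begin{lem}
\label{l:balance}
A configuration $C$ is $D$-solvable if and only if the balance $C-D$ is solvable.
\end{lem}

\begin{proof}
Necessity is clear.
A smallest multiset of steps solving $C-D$ has no loop or directed cycle, since deleting one only raises values.
Process the vertices in a topological order.
When $u$ is reached it has received all of its incoming pebbles, so it has enough for all of its outgoing steps.
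\end{proof}

Identifying vertices is also a familiar device \cite{BCCMW,MilCla}.

\begin{lem}
\label{l:quotient}
Let $\phi:G\to H$ be a quotient map.
If $c$ is solvable then so is $\phi c$.
Consequently $\pi(G,D)\ge\pi(H,\phi D)$.
\end{lem}

\begin{proof}
Steps map to steps, and every configuration on $H$ is the image of one of the same size on $G$.
\end{proof}

A {\it plan} for $c$ is a function $\sigma:V\to\zN$ such that $\delta=2\sigma-c$ is nonnegative and
\begin{equation}
\label{e:hall}
\delta(Y)\le\sigma(N[Y])\qquad\hbox{for all }Y\subseteq V.
\end{equation}
We picture $\sigma(v)$ {\it supply units} and $\delta(v)$ {\it demand units} at $v$.
A supply unit at $u$ may be matched to a demand unit at $v\in N[u]$, and such a pair represents the step $u\mapsto v$.
By Hall's theorem, (\ref{e:hall}) says that some matching covers all demand units.

Throughout, we write
\[f(m)=\min\{m,\lfloor m/2\rfloor\},\quad g(m)=\min\{m,2m\},\quad \sigma_0=\max\{0,\lceil c/2\rceil\},\quad \delta_0=2\sigma_0-c.\]
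Every plan has $\sigma\ge\sigma_0$ and $\delta\ge\delta_0\ge0$.
Also $\sigma_0(v)-\delta_0(v)=f(c(v))$.

\begin{lem}
\label{l:plan}
{\bf (Plan Lemma)}
A balance is solvable if and only if it has a plan.
If $\sigma$ is a plan, $N[w]\subseteq N[u]$, and $\sigma(w)>\sigma_0(w)$, then moving one unit of $\sigma$ from $w$ to $u$ gives another plan.
\end{lem}

\begin{proof}
The steps of a matching that covers all demand units leave a balance of at least $c+\delta-2\sigma=0$.
Conversely, add loops to a solution until the final balance is zero, and let $\sigma(v)$ count the steps leaving $v$.
Then $\delta(v)$ counts the steps entering $v$, and (\ref{e:hall}) follows.
The change in the last statement moves one supply unit and two demand units from $w$ to $u$, which keeps every matching valid.
\end{proof}

\subsection{Block Graph Lemmas}

Let $H$ be a block graph.
Its vertices and blocks are the nodes of a tree in which each block is joined to its vertices.
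(We regard $K_1$ as having no blocks.)
Root this tree at a vertex $z$.
Given a balance $c$, define the {\it surplus} $e$ of each vertex $a$ and block $B$, from the bottom up, by
\[e(a)=c(a)+\sum_{B\ {\rm child\ of}\ a}g(e(B)),\qquad e(B)=\sum_{b\ {\rm child\ of}\ B}f(e(b)).\]
The next lemma extends the usual leaf reduction for trees (see \cite{Watson}).

\begin{lem}
\label{l:surplus}
{\bf (Surplus Lemma)}
The balance $c$ is solvable if and only if $e(z)\ge0$.
\end{lem}

\begin{proof}
This is clear for $K_1$.
Otherwise take a block $B$, with parent $a$, whose children are childless.
Delete these children and add $g(e(B))$ to $c(a)$.
This preserves $e(z)$, so by induction it suffices to show that the new balance is solvable exactly when $c$ is.

Each child $b$ with $c(b)\ge0$ can afford $f(c(b))$ steps.
Direct these to the negative children for as long as they are needed.
Then send any remaining ones to $a$, or cover any remaining deficit by steps from $a$.
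The children become nonnegative and $c(a)$ changes by $g(e(B))$.
So $c$ is solvable if the new balance is.

Conversely, consider a solution of $c$.
If $o$ steps leave a child $b$ and $i$ steps enter it, then $2o-i\le c(b)$, and hence $o-i\le f(c(b))$.
Suppose that $p$ steps go from the children to $a$, and $q$ steps from $a$ to the children.
Summing over the children gives $p-q\le e(B)$.
These steps change the balance at $a$ by $p-2q\le g(p-q)\le g(e(B))$, so the steps that avoid the children solve the new balance.
\end{proof}

The {\it successors} of a vertex $a$ are its grandchildren in the rooted tree.
The {\it height} $h(a)$ is the greatest distance in $H$ from $a$ to a vertex below it, and is 0 if there is none.
Call $a$ {\it idle} if there is no target at or below it.
For trees, a formula of the following kind is the subject of \cite{ABBH}.
The lower bound uses the path partitions of \cite{Chung}.

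\begin{lem}
\label{l:block}
For a block graph $H$ and a distribution $D$,
\[\pi(H,D)=\max_x\Big(\sum_aD(a)2^{\dist(x,a)}+\sum_{a\ {\rm idle}}2^{h(a)}\Big),\]
where idleness and heights refer to the root $x$.
\end{lem}

\begin{proof}
For the lower bound, fix $x$.
Link each idle vertex of positive height to one successor of greatest height.
This partitions the idle vertices into paths.
On the bottom of the path with top $a$, place $2^{h(a)+1}-1$ pebbles, which is the sum of $2^{h(b)}$ over the vertices $b$ of the path.
Place $\sum_aD(a)2^{\dist(x,a)}-1$ pebbles on $x$.
Working upward, the surpluses along each path are $2^{h(a)+1}-1,\ldots,3,1$, so its top contributes $f(1)=0$ to its parent.
Deficits double from a vertex to the one above it, and so $e(x)=-1$.
Thus the configuration is unsolvable.

For the upper bound, let $c=C-D$ be unsolvable.
Given a root, assign it the {\it price} 1 and continue downward as follows.
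A block $B$ with parent $a$ has price $p(a)$ if $e(B)\ge0$, and $2p(a)$ otherwise.
A vertex $b$ with parent $B$ has price $p(B)/2$ if $e(b)\ge0$, and $p(B)$ otherwise.
So a block always costs once or twice as much as each of its vertices, and a child takes the smaller of its two possible prices exactly when its surplus is nonnegative.

\medskip\noindent
{\bf Step 1: choosing the root.}
Start from any root $z$, and let $x$ be a vertex of least price.
We claim that all vertices have price at least 1 when the root is $x$.
Use subscripts to indicate the root.
It suffices to show that
\[p_x(y')/p_x(y)\ge p_z(y')/p_z(y)\]
for adjacent nodes $y,y'$ with $y$ nearer to $x$, since multiplying these gives $p_x(a)\ge p_z(a)/p_z(x)\ge1$.

If the edge $yy'$ is not on the path from $x$ to $z$ then the ratios are equal.
If it is, the inequality can fail only when $e_x(y')\ge0$ and $e_z(y)\ge0$.
In that case, root the tree at whichever of $y,y'$ is a vertex.
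Its surplus is one of these two numbers plus $g$ of the other, so it is nonnegative.
This contradicts Lemma \ref{l:surplus}, and proves the claim.
From now on the root is $x$.

\medskip\noindent
{\bf Step 2: a weighted count.}
Let $\rho(b)=1$ if $e(b)$ is positive and odd, and $\rho(b)=0$ otherwise.
Note that $\rho(x)=0$.
By the definition of prices,
\[p(a)e(a)=p(a)c(a)+\sum_{b\ {\rm successor\ of}\ a}p(b)(e(b)-\rho(b)).\]
At and below an idle vertex $a$, all surpluses are nonnegative and prices halve from vertex to successor.
Hence $p(a)\ge2^{h(a)}$.
Put $\omega(a)=2^{h(a)}$ if $a$ is idle and $\omega(a)=p(a)$ otherwise.
Then every vertex $a$ satisfies
\[\omega(a)e(a)\ge\omega(a)c(a)+\sum_{b\ {\rm successor\ of}\ a}\omega(b)(e(b)-\rho(b)).\]
Indeed, $e(b)-\rho(b)\ge0$ for idle $b$, and we use $\omega(b)\le p(b)$ if $a$ is not idle and $\omega(b)\le\omega(a)/2$ if it is.
Summing over $a$ gives $-1\ge e(x)\ge\sum_a\omega(a)(c(a)-\rho(a))$.
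Since $\omega\ge1$, it follows that
\begin{equation}
\label{e:count}
|C|+1\le\sum_ap(a)D(a)+\sum_{a\ {\rm not\ idle}}p(a)\rho(a)+\sum_{a\ {\rm idle}}2^{h(a)}.
\end{equation}

\medskip\noindent
{\bf Step 3: absorbing the middle sum.}
Let $P(a)$ be $p(a)$ plus the sum of $p\rho$ over the vertices of the shortest path from $x$ to $a$, ends included.
A successor $b$ of $a$ has $p(b)(1+\rho(b))\le2p(a)$, so $P(b)\le P(a)+p(a)\le2P(a)$.
Thus $P(a)\le2^{\dist(x,a)}$.
Every vertex that is not idle lies on the shortest path from $x$ to some target.
So the first two sums in (\ref{e:count}) total at most $\sum_aD(a)P(a)$, which gives the upper bound.
\end{proof}

\subsection{Witness Lemma}

A {\it witness} for a balance $c$ on $G$ is a quotient map $\phi$ onto a block graph $H$ such that $\phi c$ is unsolvable.
It is {\it finest} if $H$ has as many vertices as possible and, subject to this, as few edges as possible.

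\begin{lem}
\label{l:finest}
Let $\phi:G\to H$ be a finest witness.
\begin{enumerate}
\item[(a)] If $N[w]\subseteq N[u]$ and $\phi(w)\ne\phi(u)$, then $w$ is the only preimage of $\phi(w)$, and $\phi(w)$ lies in just one block, which contains $\phi(u)$.
\item[(b)] For every vertex $a$ of $H$, the preimage of each component of $H-a$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
If $\phi$ is a composition of quotient maps $G\to H'\to H$ with $H'$ a block graph, then $G\to H'$ is a witness by Lemma \ref{l:quotient}.

(a) The adjacent vertices $\phi(w)$ and $\phi(u)$ lie in a block $B$.
Their common neighbors lie in $B$ too, so $\phi(N[w])\subseteq B$.
If $\phi(w)$ had another preimage, we could add a new vertex to $B$ and send $w$ there, obtaining a witness with more vertices.
If $\phi(w)$ were in a second block, some component of $H-\phi(w)$ would miss $B$.
No edge of $G$ would leave its preimage, although $G$ is connected.

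(b) Suppose that the preimage of a component $A$ splits into two nonempty parts with no edges between them.
Attach a second copy of $A$ to $a$, send one part to each copy, and delete the vertices that have no preimage.
The resulting graph $H'$ is a connected induced subgraph of a block graph, so it is a block graph, and $\phi$ factors through it.
Either $H'$ has more vertices than $H$, or it is a spanning subgraph of $H$ in which $A$ is disconnected.
Both contradict the choice of $\phi$.
\end{proof}

\section{Proof of Theorem \ref{t:witness}}
\label{s:witness}

By Lemmas \ref{l:balance} and \ref{l:quotient}, the first statement reduces to showing that every unsolvable balance $c$ on $G$ has a witness.
Take a rooted compatible tree $T$.
We use induction on $n$ plus the number of vertices of $T$ that have children.
If $n=1$ the identity is a witness.

Otherwise choose a vertex $u$ whose set $W$ of children is nonempty and consists of leaves, and put $U=W\cup\{u\}$.
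A subtree that contains $w\in W$ and another vertex must contain $u$.
Applied to closed neighborhoods, this gives
\begin{equation}
\label{e:dom}
N[w]\subseteq N[u]\qquad\hbox{for all }w\in W.
\end{equation}
If $u$ is the root, let $L=W$.
If $u$ has a parent $z$, let $L=W\setminus N[z]$.
In the latter case a subtree that meets both $U$ and its complement contains $z$, and so
\begin{equation}
\label{e:local}
N[L]\subseteq U\qquad\hbox{and}\qquad N[U]=N[u]\subseteq N[z]\cup L.
\end{equation}
We distinguish cases according to whether the following inequalities hold for all $Y\subseteq L$:
\begin{align}
\delta_0(Y)&\le\sigma_0(N[Y]),\label{e:need}\\
\sigma_0(Y)&\le\delta_0(N[Y]).\label{e:spare}
\end{align}

\subsection{Case 1: both hold, and $u$ is the root}

Since $\sigma_0$ is not a plan, some $Y\subseteq V$ violates (\ref{e:hall}).
By (\ref{e:need}) it contains $u$, so $N[Y]=V$ and $\sigma_0(V)<\delta_0(V)$.
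A plan on the complete graph with vertex set $V$ would have $\sigma(V)\ge\delta(V)$.
This is impossible, because $\sigma-\delta=c-\sigma\le\sigma_0-\delta_0$.
So the identity map onto the complete graph is a witness.

\subsection{Case 2: both hold, and $u$ has a parent $z$}

Form $G^+$ by joining $z$ to every vertex of $L$, and write $N^+$ for its neighborhoods.
We claim that $c$ is unsolvable on $G^+$.
If not, then by Lemma \ref{l:plan} and (\ref{e:dom}), which still holds in $G^+$, there is a plan $\sigma$ on $G^+$ that equals $\sigma_0$ on $L$.
Then (\ref{e:need}) and (\ref{e:spare}) hold with $\sigma,\delta$ in place of $\sigma_0,\delta_0$.
We obtain a contradiction by verifying (\ref{e:hall}) in $G$ for every $Y\subseteq V$.

\begin{itemize}
\item Suppose that $z\in N(Y)$.
Then $N^+[Y]=N[Y]$, and there is nothing to prove.

\item Suppose that $z\notin N[Y]$.
By (\ref{e:local}), the set $Y\setminus L$ misses $N[U]$, so $N[Y\setminus L]$ and $N[Y\cap L]$ are disjoint.
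Inequality (\ref{e:hall}) holds for $Y\cap L$ by (\ref{e:need}), and for $Y\setminus L$ because no new edge meets that set.
Add the two inequalities.

\item Suppose that $z\in Y$.
Put $X=L\setminus N[Y]$.
Then $N[X]$ is disjoint from $Y$, and (\ref{e:local}) gives $N^+[Y\cup N[X]]\subseteq N[Y]\cup X$.
Hence
\[\delta(Y)+\delta(N[X])\le\sigma(N[Y])+\sigma(X)\le\sigma(N[Y])+\delta(N[X]),\]
where the last step is (\ref{e:spare}).
\end{itemize}
This proves the claim.

The tree $T$ is compatible with $G^+$, because each vertex added to a closed neighborhood is a tree neighbor of $u$, which was already there.
By (\ref{e:local}), every closed neighborhood of $G^+$ that meets $W$ contains $z$.
So the tree remains compatible when we make the vertices of $W$ children of $z$.
Now $u$ has no children, and induction gives a witness for $c$ on $G^+$.
It is also a witness on $G$.

\subsection{Case 3: one of the inequalities fails}

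We first clear a set $Y\subseteq L$ in one of two ways.

\medskip\noindent
{\bf Subcase A: (\ref{e:need}) fails.}
Choose $Y\subseteq L$ to maximize $q=\delta_0(Y)-\sigma_0(N[Y])>0$.
Take the units given by $\sigma_0$ and $\delta_0$, and add $q$ supply units at $u$.
By maximality and Hall's theorem, the demand units in $Y$ can be matched to supply units in $N[Y]$, and by counting all of the latter are used.
Perform the corresponding steps.
The resulting balance $c'$ is $0$ on $Y$, equals $-\delta_0$ on $N(Y)\setminus\{u\}$, and equals $-\delta_0(u)-2q$ at $u$.
Put $\lambda=2$ and $\mu=1$.

\medskip\noindent
{\bf Subcase B: (\ref{e:spare}) fails.}
Choose $Y\subseteq L$ to maximize $q=\sigma_0(Y)-\delta_0(N[Y])>0$, and add $q$ demand units at $u$.
In the same way, match the supply units in $Y$ perfectly with the demand units in $N[Y]$, and perform the steps.
The resulting balance $c'$ is $0$ on $Y$, equals $2\sigma_0$ on $N(Y)\setminus\{u\}$, and equals $2\sigma_0(u)+q$ at $u$.
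Put $\lambda=1$ and $\mu=2$.

\medskip
In both subcases $c'=c$ outside $N[Y]$, and
\begin{equation}
\label{e:flat}
c'(w)=\mu f(c'(w))\qquad\hbox{for }w\in N(Y)\setminus\{u\}.
\end{equation}
Moreover, whenever $u\in S\subseteq N(Y)$ and $R=N[Y]\setminus S$, we have
\begin{equation}
\label{e:conserve}
c(S)+\lambda\sum_{w\in R}f(c(w))=c'(S)+\lambda\sum_{w\in R}f(c'(w)).
\end{equation}
Indeed, the left side minus the right side is $2(\sigma_0(N[Y])+q-\delta_0(Y))=0$ in Subcase A, and $\sigma_0(Y)-\delta_0(N[Y])-q=0$ in Subcase B.

The balance $c'$ is unsolvable on $G-Y$, which has the compatible tree $T-Y$.
By induction it has a witness.
Let $\phi':G-Y\to H'$ be a finest one, root $H'$ at $a=\phi'(u)$, and write $e'$ for the surpluses of $\phi'c'$.
Call $w\in N(Y)$ {\it loose} if $\phi'(w)\ne a$.
Since $N(Y)\subseteq U$, (\ref{e:dom}) and Lemma \ref{l:finest}(a) apply to each loose $w$.
Thus $\phi'(w)$ is a childless vertex in a block containing $a$, and has no other preimage.

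Call a block $B$ containing $a$ {\it good} if $e'(B)<0$ in Subcase A, or if $e'(B)\ge0$ in Subcase B.
Call the other blocks containing $a$ {\it bad}.
Then
\begin{equation}
\label{e:old}
e'(a)=\phi'c'(a)+\lambda\sum_{B\ {\rm good}}e'(B)+\mu\sum_{B\ {\rm bad}}e'(B).
\end{equation}

Modify $H'$ in two ways.
First, identify with $a$ the images of the loose vertices that lie in bad blocks.
Second, add the vertices of $Y$, and make a single block $B^*$ out of $Y$, $a$, and all good blocks.
The result is a block graph $H$.
The resulting map $\phi:G\to H$ sends $N[Y]$ into $B^*$, so it is a quotient map.
Since $g(m)\le\lambda m$ and $g(m)\le\mu m$ for all $m$, the surpluses of $\phi c$ satisfy
\begin{equation}
\label{e:new}
e(a)\le\phi c(a)+\lambda e(B^*)+\mu\sum_{B\ {\rm bad}}e(B),
\end{equation}
where a bad block that has shrunk to $\{a\}$ contributes zero.

Expand the block surpluses on the right sides of (\ref{e:old}) and (\ref{e:new}) as sums over their children.
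The terms that do not come from $N[Y]$ agree.
Let $S=N(Y)\cap\phi^{-1}(a)$.
The remaining terms of (\ref{e:new}) form the left side of (\ref{e:conserve}).
By (\ref{e:flat}), and because $c'=0$ on $Y$, the remaining terms of (\ref{e:old}) form its right side.
Therefore $e(a)\le e'(a)<0$, and $\phi$ is a witness by Lemma \ref{l:surplus}.
This completes the induction.

\subsection{The algorithm}

A compatible tree can be found by a standard method.
Give each edge $vw$ the weight $|N[v]\cap N[w]|$.
A spanning tree then has weight at most $\sum_v(|N[v]|-1)$, with equality exactly when it is compatible, so any spanning tree of maximum weight will do.

Now apply the reductions of Cases 2 and 3 to an arbitrary balance.
We have shown that each preserves solvability in both directions.
After at most $2n$ of them we reach a single vertex or Case 1, where the balance is solvable exactly when $\sigma_0$ is a plan.
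The sets $Y$ and the matchings come from maximum flow computations.
Each reduction at most triples $\sum_v|c(v)|$, so all numbers have polynomial length.
A solution is recovered in reverse order.
In Case 3 we add the steps that were performed, and in Case 2 we convert a plan on $G^+$ into one on $G$ as above.
\hfill$\Box$

\section{Proof of Theorem \ref{t:formula}}
\label{s:formula}

\subsection{Lower bound}

This part holds for every graph.
Let $(x,\cK)$ be a scheme.
The boundaries of its members are nonempty and pairwise disjoint, and a member that meets $N(K)$ contains $N[K]$.
Partition $V$ into {\it classes}: the boundaries, and the remaining vertices as singletons.
The {\it predecessor} of a class other than $\{x\}$ is the boundary of the smallest member containing it, or $\{x\}$ if there is no such member.
Join each class to its predecessor and to all classes with the same predecessor.
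This gives a block graph $H$, which we root at $\{x\}$.

We check that the natural map $\phi:G\to H$ is a quotient map.
Let $vw$ be an edge.
If $v$ and $w$ lie in the same members, then their classes have the same predecessor, or one is $\{x\}$ and is the predecessor of the other.
Otherwise, say, $v\in K$ and $w\in N(K)$.
No smaller member contains $v$, as its closed neighborhood would lie in $K$.
So $N(K)$ is the predecessor of the class of $v$.

In $H$, the class of $v$ is at distance $\ell(v)$ from the root.
The idle vertices of $H$ are the free singletons, of height 0, and the boundaries of the idle members $K$, of height $h(K)$.
Lemmas \ref{l:quotient} and \ref{l:block} now give $\pi(G,D)\ge\pi(H,\phi D)\ge\val_D(x,\cK)$.

\subsection{Upper bound}

Let $C$ be $D$-unsolvable.
By Theorem \ref{t:witness} there is a finest witness $\phi:G\to H$ for $C-D$.
By Lemma \ref{l:block}, some root $z$ of $H$ satisfies
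\begin{equation}
\label{e:upper}
|C|<\sum_{v\in V}D(v)2^{\dist(z,\phi(v))}+\sum_{a\ {\rm idle}}2^{h(a)}.
\end{equation}
Choose $x\in\phi^{-1}(z)$.
For each vertex $a\ne z$ of positive height, let $V_a$ be the preimage of the vertices at or below $a$.
Put $X_a=V\setminus V_a$ and $K_a=V\setminus N[X_a]$.
Since $N(X_a)\subseteq\phi^{-1}(a)$, we have
\[V_a\setminus\phi^{-1}(a)\subseteq K_a,\qquad N[K_a]\subseteq V_a,\qquad N(K_a)\subseteq\phi^{-1}(a).\]
Hence $x$ and the sets $K_a$ form a scheme in which $\ell(v)\ge\dist(z,\phi(v))$.
If $a$ is idle and $h(a)>0$, then $K_a$ is idle and has height $h(a)$.
If $a$ is idle and $h(a)=0$, then its preimages are free.
So the value of the scheme is at least the right side of (\ref{e:upper}).
\hfill$\Box$

\section{Proof of Theorem \ref{t:algo}}
\label{s:algo}

Fix a compatible tree $T$.
When considering a scheme $(x,\cK)$ we root $T$ at $x$, and write $T_u$ for the set consisting of $u$ and its descendants.
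A set is {\it descending} if it contains $T_v$ whenever it contains $v$.
Its {\it tops} are its vertices whose parents lie outside it.
A scheme is {\it standard} if every member $K$ is descending and $N[K]$ induces a subtree of $T$.

\begin{lem}
\label{l:standard}
A scheme with descending members can be made standard without changing $x$ or $\bigcup_KN[K]$, and without decreasing its value or the length of its longest chain.
The maximum in Theorem \ref{t:formula} is attained by a standard scheme.
\end{lem}

\begin{proof}
Replace each member $K$ by the pieces $K\cap P$, where $P$ runs over the components of the forest induced in $T$ by $N[K]$.
For $v\in K$, the subtree $N[v]$ lies in one component.
So $N[K\cap P]=P$, and $K\cap P$ is descending.
If $N[K']\subseteq K$, then each component of $N[K']$ lies in one piece of $K$ and misses the closed neighborhoods of the others.
Thus the pieces form a standard scheme, with the same levels and free vertices.
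Given a chain, fix a vertex of its smallest member.
The pieces of the members of the chain that contain this vertex form a chain of the same length.
In particular, each idle member has an idle piece of the same height.
This proves the first statement.

In the upper bound of Section \ref{s:formula}, each $X_a$ contains $x$ and is connected by Lemma \ref{l:finest}(b).
So $N[X_a]$ induces a subtree containing $x$, and $K_a$ is descending.
The second statement follows.
\end{proof}

Fix $x$.
For $u\ne x$, a {\it $u$-scheme} is a scheme $(x,\cK)$ whose members are descending and satisfy $N[K]\subseteq T_u$.
Its {\it $j$-value} is
\[\sum_{v\in T_u}D(v)2^{j+\ell(v)}+\sum_{K\ {\rm idle}}2^{h(K)}+|\{\hbox{free vertices in }T_u\}|.\]
Let $M(u,j,h)$ be the largest $j$-value of a $u$-scheme that contains a chain of $h$ members, or $-\infty$ if there is none.
By the proof of Lemma \ref{l:standard}, standard schemes suffice here too.
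In a standard scheme each $N[K]$ lies in $T_u$ for one child $u$ of $x$, so
\[\pi(G,D)=\max_x\Big(D(x)+\sum_{u\ {\rm child\ of}\ x}M(u,0,0)\Big).\]
We compute $M(u,j,h)$ from the leaves upward, for $0\le h\le n$ and for nonnegative $j$ less than the depth of $u$.

A {\it frame} at $u$ is a pair $(K,O)$ of descending subsets of $T_u\setminus\{u\}$ with $N[K]\subseteq T_u\setminus O$.
Put $S=T_u\setminus(K\cup O)$.
Choose a $w$-scheme for each top $w$ of $K$ or $O$, and write $\nu_j(w)$ for its $j$-value.
The members of these schemes, together with $K$ if it is nonempty, form a $u$-scheme of $j$-value at least
\begin{equation}
\label{e:frame}
2^{j+1}D(S)+\epsilon+\sum_{w\ {\rm top\ of}\ K}\nu_{j+1}(w)+\sum_{w\ {\rm top\ of}\ O}\nu_j(w).
\end{equation}
Here $\epsilon=1$ if $K=\emptyset$ and $D(u)=0$; $\epsilon=2^{h(K)}$ if $K\ne\emptyset$ and $D(K\cup S)=0$; and $\epsilon=0$ otherwise.

Every standard $u$-scheme arises in this way, with $j$-value equal to (\ref{e:frame}).
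To see this, note that no member contains $u$, since the parent of $u$ is outside $T_u$.
So at most one member $K$ has $u\in N[K]$.
If there is none, take $K=\emptyset$ and $O=T_u\setminus\{u\}$.
If there is one, take $O=T_u\setminus N[K]$, which is descending because $N[K]$ is a subtree containing $u$.
The closed neighborhood of any other member is a subtree inside $K$ or $O$, and hence inside $T_w$ for a single top $w$.

It remains to maximize (\ref{e:frame}).
We try all of the following polynomially many choices.
\begin{itemize}
\item Choose $0\le i\le n$.
If $i=0$, require $K=\emptyset$, which determines $\epsilon$.
If $i\ge1$, prescribe a top $w_1$ of $K$ whose scheme must contain a chain of $i-1$ members.
\item If $i\ge1$, either require $O$ to contain all targets in $T_u$ and replace $\epsilon$ by $2^i$, or replace $\epsilon$ by 0.
\item If $i<h$, prescribe a top $w_2$ of $O$ whose scheme must contain a chain of $h$ members.
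\end{itemize}
Each choice guarantees a chain of $h$ members and never overestimates $\epsilon$.
An optimal standard scheme is evaluated exactly by a choice with $i=h(K)$, or with $i=0$ if $K=\emptyset$.

Fix a choice, discarding it if a required chain does not exist.
The best terms in the two sums of (\ref{e:frame}) are $M(w,j+1,0)$ and $M(w,j,0)$, apart from known corrections at $w_1$ and $w_2$.
For any function $m$ and descending set $A$,
\[\sum_{w\ {\rm top\ of}\ A}m(w)=\sum_{v\in A}\Big(m(v)-\sum_{v'\ {\rm child\ of}\ v}m(v')\Big).\]
So the objective is an affine function of the indicator variables of the statements $v\in K$ and $v\notin O$.
The constraints fix some of these variables and impose the implications
\begin{align*}
&v\in K\Rightarrow v'\in K\quad\hbox{and}\quad v'\notin O\Rightarrow v\notin O&&\hbox{for each child $v'$ of $v$},\\
&v\in K\Rightarrow v'\notin O&&\hbox{for each }v'\in N[v].
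\end{align*}
Maximizing an affine function of $0/1$ variables under implications is the maximum closure problem, which reduces to one minimum cut computation \cite{Picard}.
All numbers involved have $O(n+\log|D|)$ bits, so the algorithm is polynomial.
\hfill$\Box$

\section{Proofs of Corollaries \ref{c:paths} and \ref{c:strong}}
\label{s:cors}

\begin{proof}[Proof of Corollary \ref{c:paths}]
Apply Lemma \ref{l:standard} with $T$ the path.
A member of a standard scheme is a final segment to the right of $x$ or an initial segment to its left, and its boundary consists of $k$ consecutive vertices.
Such segments form a scheme exactly when their boundaries are disjoint and avoid $x$.
The two sides therefore contribute independently, and $x$ itself contributes $D(x)$.
We show that the best contribution of the right side is $\rgt(x)$.

A member that is not idle and contains no target can be dropped without loss.
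After this, idle members have their boundaries among the last $m=n-\max\{x,b\}$ vertices, and the other members have theirs strictly between $x$ and $b$.

If there are $h$ idle members, then these and the last $m$ vertices contribute $(2^{h+1}-2)+(m-hk)$.
For $m\ge1$ the possible values of $h$ are $0,\ldots,\lceil m/k\rceil-1$.
By convexity the maximum is $\tau(m)$, and this is also true for $m=0$.

Now consider a member that contains $b$.
Suppose that the vertex just before its boundary is neither $x$ nor in another boundary.
Enlarge the member by one vertex $v$, so that its boundary shifts one place to the left.
At most one free vertex is lost.
Either $v$ becomes free, or $v$ is a target and its level rises, so the value does not decrease.
We may thus assume that the members containing $b$ are $\{v:v>x+ik\}$ for $1\le i<j$, where $1\le j\le\dist(x,b)$ if $x<b$.
The vertices in $(x,b]$ then contribute the $j^{\rm th}$ expression in the definition of $\rgt(x)$.
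Larger values of $j$ do not increase that expression, and it is zero if $x\ge b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:strong}]
Take a scheme of value $\pi(G,D)$, and let $r$ be a target of greatest level.
Keep only the members that are idle or contain $r$, and move all $|D|$ demands to $r$.
The level of $r$ is unchanged, idle members stay idle and keep their heights, and free vertices stay free.

Let $v\ne r$ be a target of $D$, and let $\ell$ denote the original levels.
If $\ell(v)<\ell(r)$, moving its demand raises the value by at least 1.
If $\ell(v)=\ell(r)$, we claim that $v$ becomes free.
Certainly $v\ne x$, and $v$ is not in the boundary of an idle member.
If $v\in N(K)$ with $r\in K$, then every member containing $v$ would contain $N[K]$, giving $\ell(v)<\ell(r)$.
This proves the claim.
So the value rises by at least $s(D)-1$, and by Theorem \ref{t:formula} the new value is at most $\pi_{|D|}(G,r)$.
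\end{proof}

\section{Proof of Theorem \ref{t:hard}}
\label{s:hard}

Computing the independence number $\alpha$ is {\sf NP}-hard for graphs of maximum degree three \cite{GJS}.
This remains true for triangle-free ones, since subdividing an edge twice raises $\alpha$ by exactly one \cite{Poljak}.
Let $F$ be such a graph, not necessarily connected, with $m$ vertices and independence number $\alpha$.

For each vertex $v$ of $F$, let $Q_v$ be the set of edges at $v$, padded with new elements to size three.
Let $Q$ be the union of these sets and one more element $r$.
Construct $G$ by making $Q$ a clique and adding, for each $v$, a vertex $y_v$ adjacent to all of $Q_v$ and a leaf $x_v$ adjacent to $y_v$.
Then $G$ is chordal, has diameter at most five, and has $n=|Q|+2m$ vertices.

An induced pyramid contains no leaf of $G$.
Each $y_v$ is simplicial once the leaves are deleted, so the central triangle lies in $Q$.
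The ears must then be vertices $y_u,y_v,y_w$ with $Q_u,Q_v,Q_w$ pairwise intersecting.
This gives a triangle in $F$.
Hence $G$ is pyramid-free.

We claim that
\begin{equation}
\label{e:gap}
n+m+\alpha\le\pi(G)\le n+m+\alpha+25.
\end{equation}
For the lower bound, let $D$ ask for one pebble on $r$, and let $I$ be a maximum independent set of $F$.
Take the scheme with $x=r$ whose members are the sets $\{x_v\}$ for all $v$ and $\{x_v,y_v\}$ for $v\in I$.
Its value is $1+(2m+4\alpha)+(n-1-m-3\alpha)=n+m+\alpha$, and the lower bound of Section \ref{s:formula} applies to all graphs.

For the upper bound, let $C$ be a configuration that cannot reach some vertex.
Divide the pebbles on each $\{x_v,y_v\}$ into {\it packets} of four, with at most three left over.
Such a packet can put a pebble on any vertex of its {\it range} $Q_v$.
Regard each pebble on a vertex $q\in Q$ as a packet with range $\{q\}$.
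Take a maximal collection of disjoint pairs of packets with intersecting ranges.
Each pair can put a pebble on any vertex of $Q$, and every vertex is within distance two of $Q$.
So there are at most three pairs, containing at most 24 pebbles.
The unpaired packets have disjoint ranges.
If $i$ of them have size four, then $i\le\alpha$ and at most $|Q|-3i$ have size one.
Therefore
\[|C|\le24+3m+4i+(|Q|-3i)\le n+m+\alpha+24,\]
which proves (\ref{e:gap}).

Finally, take $F$ to be 26 disjoint copies of a given instance $F_0$.
Then (\ref{e:gap}) gives $\alpha(F_0)=\lfloor(\pi(G)-n-m)/26\rfloor$.
\hfill$\Box$

\section{Comments}
\label{s:comments}

\begin{enumerate}
\item
The vertex $x$ in Corollary \ref{c:paths} cannot always be taken at an end of the path.
Let $G=P_5^{(2)}$, and let $D$ ask for $m\ge4$ pebbles on each of the vertices 1 and 5.
The corollary gives $\pi(G,D)=6m$, attained only at $x=2$ and $x=4$, whereas the bound of \cite{AH} is $8m$.
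Any $5m$ pebbles on the two ends solve $D$.
So every largest unsolvable configuration has at least two pebbles on some non-simplicial vertex.
This disproves the conjecture of \cite{ABBH} that chordal graphs always have a largest $D$-unsolvable configuration supported on simplicial vertices, even if single pebbles are allowed elsewhere.

\item
Theorem \ref{t:formula} does not extend to all chordal graphs.
The pyramid is 2-connected and has diameter two, so a scheme on it has at most one member, and has value at most 6 when $|D|=1$.
However, three pebbles on each of two ears cannot reach the third ear, so its pebbling number is at least 7.

\item
We have not decided whether the formula of Theorem \ref{t:formula} holds for all pyramid-free chordal graphs.
Theorem \ref{t:hard} does not exclude this.
If it holds, then the proof of Corollary \ref{c:strong} applies to these graphs unchanged, and deciding whether $\pi(G)\ge m$ is {\sf NP}-complete for them.
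\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABBH}
M. Adauto, V. Bardenova, Y. Bidav, and G. Hurlbert, Target pebbling in trees, arXiv:2504.10460 (2025).

\bibitem{AGHSplit}
L. Alc\'on, M. Gutierrez, and G. Hurlbert, Pebbling in split graphs, {\it SIAM J. Discrete Math.} 28 (2014), 1449--1466.

\bibitem{AGHSemi}
L. Alc\'on, M. Gutierrez, and G. Hurlbert, Pebbling in semi-2-trees, {\it Discrete Math.} 340 (2017), 1467--1480.

\bibitem{AGHUniv}
L. Alc\'on, M. Gutierrez, and G. Hurlbert, $t$-Pebbling in $k$-connected diameter two graphs, arXiv:1903.00554 (2019).

\bibitem{AH}
L. Alc\'on and G. Hurlbert, Pebbling in powers of paths, arXiv:2112.09753 (2021).

\bibitem{BDCV}
A. Brandst\"adt, F. Dragan, V. Chepoi, and V. Voloshin, Dually chordal graphs, {\it SIAM J. Discrete Math.} 11 (1998), 437--455.

\bibitem{BCCMW}
D. Bunde, E. Chambers, D. Cranston, K. Milans, and D. West, Pebbling and optimal pebbling in graphs, {\it J. Graph Theory} 57 (2008), 215--238.

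\bibitem{Chung}
F. Chung, Pebbling in hypercubes, {\it SIAM J. Discrete Math.} 2 (1989), 467--472.

\bibitem{GJS}
M. Garey, D. Johnson, and L. Stockmeyer, Some simplified NP-complete graph problems, {\it Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{HHH}
D. Herscovici, B. Hester, and G. Hurlbert, $t$-Pebbling and extensions, {\it Graphs Combin.} 29 (2013), 955--975.

\bibitem{MilCla}
K. Milans and B. Clark, The complexity of graph pebbling, {\it SIAM J. Discrete Math.} 20 (2006), 769--798.

\bibitem{Moews}
D. Moews, Pebbling graphs, {\it J. Combin. Theory Ser. B} 55 (1992), 244--252.

\bibitem{Picard}
J.-C. Picard, Maximal closure of a graph and applications to combinatorial problems, {\it Management Sci.} 22 (1976), 1268--1272.

\bibitem{Poljak}
S. Poljak, A note on stable sets and colorings of graphs, {\it Comment. Math. Univ. Carolin.} 15 (1974), 307--309.

\bibitem{Sjost}
J. Sj\"ostrand, The cover pebbling theorem, {\it Electron. J. Combin.} 12 (2005), N22.

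\bibitem{VuoWyc}
A. Vuong and M. I. Wyckoff, Conditions for weighted cover pebbling of graphs, preprint (2004).

\bibitem{Watson}
N. Watson, The complexity of pebbling and cover pebbling, arXiv:math/0503511 (2005).

\end{thebibliography}

\end{document}
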